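\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}

\title[]{Classification of Period-Different $m$-Sequences With At Most A Three-Valued Cross Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$m$-sequence, cross correlation, Gauss sum, binary weight}


\begin{abstract}
Let $m=2n$. Hu, Zeng, Li and Jiang proved that an $m$-sequence of period
$2^m-1$ and the $d$-decimation of an $m$-sequence of period $2^n-1$ have at
most four cross correlation values when $d(2^l+1)\equiv 2^i\pmod{2^n-1}$.
We prove results in the converse direction. For every $n\geq3$, these are
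exactly the decimations whose correlation values are all congruent to $-1$
modulo $2^n$, and only the Kasami decimations give two values. For all
sufficiently large $n$, the cross correlation is three-valued if and only if
the congruence holds with $\gcd(l,n)=1$. This establishes a conjecture of
Helleseth, Kholosha and Ness for all but finitely many $n$. The
classification of the four-valued cases remains open.
\end{abstract}
\maketitle

\section{Introduction}

Pairs of $m$-sequences with few cross correlation values are a basic source
of sequence families for communication systems. Many such pairs have been
constructed, but it is usually much harder to show that a list of them is
complete.

Ness and Helleseth \cite{NH} began the study of the cross correlation between
an $m$-sequence of period $2^m-1$, $m=2n$, and the $d$-decimation of an
$m$-sequence of period $2^n-1$, where $\gcd(d,2^n-1)=1$. The choice $d=1$
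belongs to the Kasami family and gives two values. Helleseth, Kholosha and
Ness \cite{HKN} obtained three values when
\begin{equation}\label{d0}
d(2^l+1)\equiv 2^i \pmod{2^n-1}
\end{equation}
with $n$ odd and $\gcd(l,n)=1$. They conjectured that no other three-valued
cases exist, and they recorded as an open problem whether two values can
occur outside the Kasami case.

Four-valued families were given by Helleseth, Kholosha and Johanssen
\cite{HKJ} and then, for every $d$ satisfying (\ref{d0}) with $0<l<n$ and
$\gcd(l,n)>1$, by Hu, Zeng, Li and Jiang \cite{HZLJ}. The latter authors
conjectured that (\ref{d0}) is necessary for at most four values when
$m\geq12$. Later work, such as \cite{Luo,Yao}, has produced further
few-valued pairs of sequences with different periods. To our knowledge, the
support for the two conjectures has so far come from computer searches
\cite{NH,HKJ}.

In this paper, we consider an arbitrary decimation $d$. For every $n\geq3$,
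we show that (\ref{d0}) holds if and only if all correlation values are
congruent to $-1$ modulo $2^n$, and that two values occur only when $d$ is a
power of $2$ modulo $2^n-1$. Our main result is that the conjecture of
\cite{HKN} is true for all sufficiently large $n$. For these $n$, the theorem
of \cite{HZLJ} therefore describes every three-valued decimation. We do not
compute the threshold for $n$, and we do not settle the four-valued part of
the conjecture of \cite{HZLJ}.

The proof measures how far the correlation values are from being congruent to
$-1$ modulo $2^n$. Three values force this defect to be small, while the
binary digits of $d^{-1}$ force it to be large unless it vanishes. Expressing
divisibility by binary weights and carries is a standard method; see
\cite{CCD,HX,KLLS}. Our use of power moments, and of congruences modulo the
odd parts of the differences of the values, is modelled on the work of Feng
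\cite{Feng} and Katz \cite{Katz} on sequences of equal period.

Section 2 collects the preliminaries. Section 3 bounds the defect of a
three-valued cross correlation from above, and Section 4 bounds it from below.
The classification is proved in Section 5.

\section{Preliminaries on Cross Correlation and Gauss Sums}

Let $n\geq3$, $m=2n$, $q=2^n$ and $F=\F_q$. Let $\alpha$ be a primitive
element of $\F_{2^m}$ and $\beta=\alpha^{q+1}$. For $\gcd(d,q-1)=1$, the cross
correlation is
$$C_d(\tau)=\sum_{t=0}^{2^m-2}(-1)^{\tr_1^m(\alpha^t)+\tr_1^n(\beta^{d(t+\tau)})},
\qquad 0\leq\tau\leq q-2.$$
We use the following notation.
\begin{itemize}
\item $\psi(x)=(-1)^{\tr_1^n(x)}$ for $x\in F$, and $v$ is the $2$-adic
valuation.
\item $w(k)$ is the binary weight of the representative of $k$ modulo $q-1$
in $\{1,\dots,q-1\}$. In particular, $w(0)=n$.
\item $\langle k\rangle_t$ is the fractional part of $2^tk/(q-1)$, for
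$t\in\Z_n=\Z/n\Z$.
\item $e$ is the inverse of $d$ modulo $q-1$, and $E\subset\Z_n$ is the set of
positions of its binary digits $1$.
\item $\varphi(k)=w(ek)-2w(k)$ and $\Phi=\max_k\varphi(k)$.
\end{itemize}

The weight $w$ is subadditive and submultiplicative. For $k\not\equiv0$ we
have $w(k)=\sum_t\langle k\rangle_t$ and $w(k)+w(-k)=n$. Congruence (\ref{d0})
holds for some $l,i\geq0$ if and only if $w(e)\leq2$.

For a subset $B$ of $\Z_r$, a \emph{$B$-packing} is a set $P\subset\Z_r$ such
that the translates $u+B$, $u\in P$, are pairwise disjoint. The sets $B$ and
$-B$ have the same packings, and a maximal packing has at least
$r/(|B|^2-|B|+1)$ elements. If $P$ is a nonempty $E$-packing and
$k=\sum_{u\in P}2^u$, then
\begin{equation}\label{pack}
w(ek)=w(e)w(k),\qquad \varphi(k)=(w(e)-2)|P|.
\end{equation}
Thus $\Phi\geq\max\{w(e)-2,\,n/w(e)^2\}$ when $w(e)\geq3$. In particular,
$\Phi\to\infty$ as $n\to\infty$, uniformly over such $e$.

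We need four known results.

\begin{lemma}[Theorem 1 of \cite{HZLJ}]\label{known}
Suppose that (\ref{d0}) holds with $0<l<n$. Then $C_d(\tau)$ takes exactly
three values if $\gcd(l,n)=1$, and exactly four values otherwise.
\end{lemma}

\begin{lemma}[\cite{NH}]\label{third}
We have $\sum_\tau(C_d(\tau)+1)^3=-q^4+(\nu+3)q^3$, where $\nu$ is the number
of $x\in\F_{2^m}\setminus\{0,1\}$ with $x^{d(q+1)}+(x+1)^{d(q+1)}=1$.
\end{lemma}

\begin{lemma}[Stickelberger, see Chapter 11 of \cite{BEW}]\label{stick}
Let $\omega$ be the Teichm\"uller character of $F$, and let
$g(k)=\sum_{x\in F^*}\omega(x)^{-k}\psi(x)$. Then $v(g(k))=w(k)$ for
$k\not\equiv0\pmod{q-1}$.
\end{lemma}

\begin{lemma}[Th\'eor\`eme 8.4 of \cite{Del}]\label{deligne}
Let $f\in F[u,z]$ have odd degree $D$, and suppose that its homogeneous part
of degree $D$ has no repeated factor. Then
$|\sum_{u,z\in F}\psi(f(u,z))|\leq(D-1)^2q$.
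\end{lemma}

For $b\in F$, define the following elements of $\Z[1/2]$:
$$X(b)=\frac1q\sum_{u,z\in F}\psi\big(bu+z+(uz)^d\big),\qquad Y(b)=X(b)-1.$$
Summing over $u$ first gives $X(0)=1$.

\begin{proposition}\label{pX}
We have $C_d(\tau)=-1-qX(\beta^{-\tau})$. Moreover, for $c\in F^*$,
\begin{equation}\label{orth}
\sum_{b\in F}X(b)=0,\qquad
\sum_{b\in F}X(b)X(cb)=\begin{cases}q,&c=1,\\0,&c\neq1,\end{cases}
\end{equation}
and $\sum_{b\in F^*}X(b)^3$ is an integer of absolute value at most $q+1$.
\end{proposition}

\begin{proof}
Consider the pairs $(x+x^q,x^{q+1})$ for $x\in\F_{2^m}$, together with the
pairs $(u+z,uz)$ for $u,z\in F$. Each $(s,p)\in F^2$ occurs exactly twice among
them, as one sees from the roots of $T^2+sT+p$. With $a=\beta^{d\tau}$, this gives
$$C_d(\tau)+1+\sum_{u,z}\psi(u+z+a(uz)^d)=2\sum_{s,p}\psi(s+ap^d)=0.$$
Replacing $u$ by $\beta^{-\tau}u$ proves the first assertion.

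Summation over $b$ gives $\sum_bX(b)=\sum_z\psi(z)=0$ and
$$\sum_bX(b)X(cb)=\frac1q\sum_{u,z,z'}\psi\big(z+z'+u^d((cz)^d+z'^d)\big)
=\sum_z\psi(z+cz).$$
Finally, Lemma \ref{third} gives $\sum_{F^*}X^3=q-\nu-3$. Since
$(x+1)^{q+1}=x^{q+1}+(x+x^q)+1$, the norm of a solution $x$ in that lemma
determines its trace. The elements $0$ and $1$ also satisfy the equation, so
$0\leq\nu\leq2q-2$.
\end{proof}

We shall often use the consequences
\begin{equation}\label{mom}
\sum_{F^*}|X|\leq\sum_{F^*}X^2=q-1,\qquad \sum_{F^*}Y=-q,\qquad \sum_{F^*}Y^2=2q,
\end{equation}
the first of which follows from the Cauchy--Schwarz inequality. For a function
$f$ on $F^*$, put $\widehat f(k)=\sum_{b\in F^*}f(b)\omega(b)^{-k}$.

\begin{proposition}\label{pval}
(1) For every $k$, we have $v(\widehat Y(k))=-\varphi(k)$. Consequently
$\min_bv(Y(b))=-\Phi$.

(2) For every $c\in F^*$, the sum $\Omega(c)=\sum_{b\in F}X(b)^2X(cb)$ is an
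integer.
\end{proposition}

\begin{proof}
(1) We have $\widehat Y(0)=-q$ and $\varphi(0)=-n$. For $k\not\equiv0$, summing
over $b$, $u$ and $z$ in turn gives $\widehat Y(k)=g(k)^2g(-ek)/q$. By Lemma
\ref{stick}, its valuation is $2w(k)-w(ek)$. The transform and its inverse have
$2$-adically integral coefficients, so they preserve the minimal valuation.

(2) By (\ref{orth}), $\Omega(c)$ differs by an integer from
$$\sum_{b\in F^*}Y(b)^2Y(cb)=\frac1{(q-1)^2}\sum_{i+j+k\equiv0}
\widehat Y(i)\widehat Y(j)\widehat Y(k)\omega(c)^k.$$
If none of $i,j,k$ is zero, subadditivity gives $w(i)+w(j)+w(k)\geq n$ and
$w(-ei)+w(-ej)+w(-ek)\geq n$. Hence $\varphi(i)+\varphi(j)+\varphi(k)\leq0$. If
one of them is zero, this sum is at most $-2n$. Thus $v(\Omega(c))\geq0$, and
$\Omega(c)\in\Z[1/2]$ is an integer.
\end{proof}

\section{Values of a Three-Valued Cross Correlation and Their Divisibility}

Throughout this section $w(e)\geq3$, so that $\Phi\geq1$.

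\begin{proposition}\label{pnonzero}
The function $Y$ takes at least three distinct nonzero values.
\end{proposition}

\begin{proof}
Otherwise its values lie in $\{0,y_1,y_2\}$, where $v(y_1)=-\Phi$, and where we
put $y_2=0$ if there is no second nonzero value. Let $N_1$ be the frequency of
$y_1$. By (\ref{mom}),
$$N_1y_1(y_1-y_2)=\sum_{F^*}Y(Y-y_2)=q(2+y_2),$$
so $v(N_1(y_1-y_2))\geq n$. Since $0<N_1<q$, we get $v(y_1-y_2)>0$. Hence
$v(y_2)=-\Phi$, and the same argument applies to $y_2$ and its frequency $N_2$.
Therefore
$$q\leq\min(N_1,N_2)\,|y_1-y_2|\leq N_1|y_1+1|+N_2|y_2+1|\leq\sum_{F^*}|X|\leq q-1,$$
which is impossible.
\end{proof}

For the rest of this section, assume that $C_d(\tau)$ takes exactly three
values. We fix the following notation, in which $\{i,j,l\}=\{1,2,3\}$.
\begin{itemize}
\item $X$ takes the value $x_l$ on $D_l\subset F^*$, and $N_l=|D_l|$.
\item $y_l=x_l-1$, which is nonzero by Proposition \ref{pnonzero}, and
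$v_l=v(y_l)$. We order the values so that $-\Phi=v_1\leq v_2\leq v_3$.
\item $\Delta_l=(y_l-y_i)(y_l-y_j)$, and $M_l$ is the positive odd integer with
$|y_i-y_j|=2^{v(y_i-y_j)}M_l$.
\item $\rho_l(c)=\sum_{b\in D_l}X(cb)$ and $F'=F\setminus\{0,1\}$.
\item $\mu=\Phi+\min_bv\big(Y(b)(Y(b)-y_1)\big)$.
\end{itemize}
Divisibility by odd integers is understood in $\Z[1/2]$, and the constants
implied by $\ll$, $\gg$ and $O$ are absolute. From the definition,
\begin{equation}\label{mu}
\mu=\begin{cases}v_2,&v_2>-\Phi,\\ \min\{v(y_1-y_2),v_3\},&v_2=-\Phi.\end{cases}
\end{equation}
By (\ref{mom}) we have $\min_l|x_l|\leq1$ and $|y_l|<q$, so $v_l<n$.

The function $(X-x_i)(X-x_j)$ equals $\Delta_l$ on $D_l$, equals $y_iy_j$ at
$0$, and vanishes elsewhere. Summing it over $F$ against $1$ and against
$X(cb)$ gives
\begin{align}
q(1+x_ix_j)&=\Delta_lN_l+y_iy_j,\label{N}\\
\Omega(c)&=\Delta_l\rho_l(c)+y_iy_j\qquad(c\in F').\label{rho}
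\end{align}

\begin{proposition}\label{pprod}
We have $v_1+v_2+v_3\geq0$. In particular, $|y_3|\geq2^{v_3}\geq2^{\Phi/2}$.
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the
$y_l$. Summing $\prod_l(Y-y_l)=0$ over $F^*$ gives
$$(q-1)\sigma_3+q\sigma_2=\sum_{F^*}Y^3-2q\sigma_1.$$
The right side is an integer. Also $v(q\sigma_2)\geq n+v_1+v_2>v(\sigma_3)$.
Hence $v(\sigma_3)\geq0$.
\end{proof}

The next result says that $\rho_l$ cannot be small in mean square when it lies
in a residue class that avoids its mean.

\begin{proposition}\label{pvar}
Let $s\geq3$ and $\varepsilon\in\{0,1\}$. Suppose that
$r(c)=2^{-s}(\rho_l(c)+\varepsilon)$ is an integer for all $c\in F'$, and that
$M_l$ does not divide $y_i+\varepsilon(y_l-y_i)$. Then
$$2^{2s}M_l\ll\min\{N_l,\,q-N_l\}.$$
\end{proposition}

\begin{proof}
For $c\in F'$, (\ref{orth}) gives $\rho_1+\rho_2+\rho_3=-1$ and
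$y_1\rho_1+y_2\rho_2+y_3\rho_3=0$. Hence
$$(y_l-y_i)2^sr(c)\equiv y_i+\varepsilon(y_l-y_i)\pmod{M_l}.$$
The factor $y_l-y_i$ is invertible modulo $M_l$. Indeed, otherwise $X$ would be
constant on $F^*$ modulo an odd prime, and that prime would divide
$\sum_{b\in F^*}X(b)(X(b)-X(cb))=q$. So all the $r(c)$ are congruent modulo
$M_l$ to a single integer $r_0$ with $0<r_0<M_l$.

By (\ref{orth}),
$$\sum_{c\in F^*}\rho_l(c)=-N_l,\qquad \sum_{c\in F^*}\rho_l(c)^2=N_l(q-N_l).$$
Since $|\rho_l(1)|=N_l|x_l|<q$, we have
$|\sum_{F'}r|\leq3q/2^s\leq(q-2)/2$. Now sum the inequality
$(r(c)-r_0)(r(c)-r_0+M_l)\geq0$ over $F'$. As $r_0(M_l-r_0)\geq M_l-1$ and
$|2r_0-M_l|\leq M_l-2$, we obtain $\sum_{F'}r^2\geq(q-2)M_l/2$. On the other hand,
$$2^{2s}\sum_{F'}r^2\leq2N_l(q-N_l)+2q\leq4q\min\{N_l,q-N_l\}.$$
The assertion follows.
\end{proof}

\begin{proposition}\label{pupper}
We have $5\Phi\leq n+O(1)$. If $\mu<0$, then $6\Phi+2|\mu|\leq n+O(1)$.
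\end{proposition}

\begin{proof}
Since $\mu>-\Phi$, we may assume that $\Phi$ exceeds any fixed constant.

\emph{Case 1: $v_2>0$.} Here $y_2,y_3$ are even integers and $\mu>0$. In
(\ref{N}) with $l=3$, the left side has valuation $n-\Phi>v(y_1y_2)$. Hence
$v(\Delta_3N_3)=v_2-\Phi$, and so $v(y_3-y_2)\leq v_2$. It follows that
$|y_3-y_2|=2^{v_2}M_1$.

We claim that $M_1\nmid y_2$. Otherwise $y_2$ and $y_3$ are consecutive nonzero
multiples of $y_3-y_2$. Then $x_2$ and $x_3$ have the same sign, and
$K=\min(|x_2|,|x_3|)\geq2^{\Phi/2-1}-1$ is large. So $|x_1|\leq1$, and
$\sum_{F^*}X=-1$ gives
$$N_1x_1^2\leq N_1|x_1|\leq1+N_2|x_2|+N_3|x_3|\leq1+q/K.$$
Hence $N_2x_2^2+N_3x_3^2\geq q/2$, and $|\sum_{F^*}X^3|\geq Kq/2-q$. This
contradicts Proposition \ref{pX}.

Since $v(\Delta_1)=-2\Phi$ and $\Omega(c)$ is an integer, (\ref{rho}) shows that
$2^{-2\Phi}\rho_1(c)$ is an integer for $c\in F'$. Proposition \ref{pvar} with
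$l=1$, $i=2$ and $\varepsilon=0$ gives
$$2^{4\Phi}M_1\ll1+N_2+N_3\ll q/\min(y_2^2,y_3^2).$$
If $|y_2|\geq2^{v_3-1}$, then $\min(y_2^2,y_3^2)\geq2^{\Phi-2}$. Otherwise
$M_1\geq2^{v_3-v_2-1}$, and
$M_1\min(y_2^2,y_3^2)\geq2^{v_2+v_3-1}\geq2^{\Phi-1}$. In both cases
$2^{5\Phi}\ll q$.

\emph{Case 2: $v_2\leq0$.} Put $s=\Phi-v_2$, $t=v(y_1-y_2)$ and
$H=1+\max(|x_1|,|x_2|)$. By Proposition \ref{pprod}, $\Phi\leq s\leq v_3<n$.
Therefore $v(\Delta_3)=-s$, and both $q(1+x_1x_2)$ and
$\Delta_3-y_1y_2=y_3(y_3-y_1-y_2)$ are integers. By (\ref{N}) and (\ref{rho}),
$N_3+1$ and all $\rho_3(c)+1$, $c\in F'$, are integers divisible by $2^s$.
Together with the second and third moments of $X$, this gives
\begin{equation}\label{N3}
2^s\ll N_3,\qquad N_3y_3^2\ll q,\qquad N_3|y_3|^3\ll qH.
\end{equation}
If $t\geq0$, then $v_2=-\Phi$, $s=2\Phi$ and $\mu\geq0$. The first two bounds in
(\ref{N3}) give $6\Phi=3s\leq n+O(1)$, as required.

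Suppose that $t<0$, so that $\mu\leq0$. We claim that $|y_1-y_2|\gg H$. If
$H\geq4$, this follows from $\min(|x_1|,|x_2|)\leq1$. If $H<4$, then (\ref{N})
and (\ref{N3}) give $|1+x_1x_2|\ll1/|y_3|$. So $x_1x_2\leq-1/2$ and
$|x_1-x_2|>1$. This proves the claim, and hence $M_3\gg2^{-t}H$.

If $M_3\nmid y_3$, Proposition \ref{pvar} with $l=3$ and $\varepsilon=1$ gives
$2^{2s}M_3\ll N_3\ll qH2^{-3s}$. If $M_3\mid y_3$, then $|y_3|\geq2^sM_3$, and
(\ref{N3}) gives $2^s\ll qH(2^sM_3)^{-3}$. Thus
$$\min\{5s-t,\ 4s-3t\}\leq n+O(1).$$
When $v_2>-\Phi$, we have $t=-\Phi$ and $s=\Phi+|\mu|$, so the two quantities
are $6\Phi+5|\mu|$ and $7\Phi+4|\mu|$. When $v_2=-\Phi$, both are at least
$8\Phi\geq6\Phi+2|\mu|$. This completes the proof.
\end{proof}

To use the second bound, we need to know that $\mu$ is negative. This comes
from the carries in a binary addition.

\begin{proposition}\label{pcarry}
Let $P$ be a nonempty $E$-packing with $(w(e)-2)|P|<\Phi$. Suppose that
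$|S-E|-2|S|\leq\Phi$ for every union $S$ of at most $|P|$ cyclic intervals of
$\Z_n$. Then $\mu\leq-(w(e)-2)|P|$.
\end{proposition}

\begin{proof}
Let $k=\sum_{u\in P}2^u$. By (\ref{pack}), we must rule out
$-\mu<\varphi(k)<\Phi$. Assume that these inequalities hold. By the definition
of $\mu$,
$$v\big(\widehat{Y^2}(k)-y_1\widehat Y(k)\big)\geq\mu-\Phi>-\Phi-\varphi(k)
=v(y_1\widehat Y(k)).$$
Hence the sum
$$(q-1)\widehat{Y^2}(k)=\sum_{i+j\equiv k}\widehat Y(i)\widehat Y(j)$$
has valuation $-\Phi-\varphi(k)$. Its single term with $i\equiv j$ has the
larger valuation $-2\varphi(k)$, and every other term occurs twice. So there are
$i,j$ with $i+j\equiv k$ and
\begin{equation}\label{split}
\varphi(i)+\varphi(j)-\varphi(k)>\Phi.
\end{equation}
Neither $i$ nor $j$ is zero, since $\varphi(0)=-n$.

Define the carries
$$c_t=\langle i\rangle_t+\langle j\rangle_t-\langle k\rangle_t,\qquad
c_t'=\langle ei\rangle_t+\langle ej\rangle_t-\langle ek\rangle_t,$$
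which lie in $\{0,1\}$. Let $S$ and $S'$ be their supports. The left side of
(\ref{split}) equals $|S'|-2|S|$.

In terms of binary digits, $2c_t-c_{t+1}=i_{-t-1}+j_{-t-1}-k_{-t-1}$. Thus
$t+1\in S$ and $t\notin S$ force $k_{-t-1}=1$. So $S$ is a union of at most $|P|$
cyclic intervals.

For $x\not\equiv0$, the numbers
$\sum_{u\in E}\langle x\rangle_{t+u}-\langle ex\rangle_t$ are nonnegative
integers, and their sum over $t$ is $w(e)w(x)-w(ex)$. For $x=k$ they all vanish,
by (\ref{pack}). Consequently $c_t'\leq\sum_{u\in E}c_{t+u}$, so $S'\subset S-E$.
The hypothesis now contradicts (\ref{split}).
\end{proof}

\section{Binary Weights of $ek$ and Their Estimation}

This section concerns only the binary expansion of $e$, where $w(e)\geq3$. If
$k=\sum_uk_u2^u$ for any binary word $(k_u)_{u\in\Z_n}$, then
\begin{equation}\label{word}
\Phi\geq\sum_t\langle ek\rangle_t-2\sum_uk_u.
\end{equation}
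This includes the two constant words, since $\Phi>0$. Let $R(e)$ be the number
of cyclic runs of ones in $e$.

\begin{proposition}\label{pruns}
Along any sequence of pairs $(n,e)$ with $R(e)\to\infty$, we have
$\liminf\Phi/n\geq2/(3\pi)>1/5$.
\end{proposition}

\begin{proof}
Write $R=R(e)$, and choose the digits $k_u$ independently, each equal to $1$ with
probability $p=R^{-1/2}$. We have
$\langle ek\rangle_t\equiv\sum_uk_u\langle e\rangle_{t+u}\pmod1$. At least $R$ of
the numbers $\langle e\rangle_u$ lie in $[1/2,3/4]$, one for each digit pair
$10$. Hence
$$\big|\mathbb E\exp(2\pi\sqrt{-1}\,\langle ek\rangle_t)\big|
\leq(1-2p(1-p))^{R/2}=o(1).$$
The elementary inequality $\sin^2y\leq3y/4$ for $y\geq0$ gives
$1-\cos2\pi z\leq3\pi z/2$ for $z\geq0$. So
$\mathbb E\langle ek\rangle_t\geq2/(3\pi)-o(1)$. Now take expectations in
(\ref{word}).
\end{proof}

When the number of runs is bounded, the digits of $e$ fall into a bounded
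number of clusters.

\begin{proposition}\label{pclusters}
Fix odd integers $e_1,\dots,e_h$. Consider a sequence of pairs $(n,e)$ with
$n\to\infty$, $w(e)\geq4$ and
\begin{equation}\label{cl}
e\equiv e_12^{a_1}+\dots+e_h2^{a_h}\pmod{q-1},
\end{equation}
where the cyclic distances between the $a_i\in\Z_n$ tend to infinity.

(1) If $h\geq3$, or if some $e_i$ is negative, then $\liminf\Phi/n>1/5$.

(2) If $h=2$ and $e_1,e_2>0$, then $\liminf\Phi/n\geq1/6$.
\end{proposition}

\begin{proof}
We first describe a construction of words $k$, and then apply it case by case.

\emph{Blocks.} Fix $0<\varepsilon<1/4$. Let $g$ be the least cyclic distance
between the $a_i$, with $g=n$ if $h=1$. By Dirichlet's approximation theorem,
there are integers $b_i$ and
$$r=j\lceil2n/g\rceil,\qquad1\leq j\leq\lceil1/\varepsilon\rceil^h,$$
such that $|ra_i/n-b_i|\leq\varepsilon$ for all $i$. The $b_i$ are distinct
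modulo $r$, and $n/r\to\infty$. Divide $\Z_n$ into the blocks
$\{t:un/r\leq t<(u+1)n/r\}$, indexed by $u\in\Z_r$. Put
$B=\{-b_1,\dots,-b_h\}$, and say that block $u$ \emph{feeds} the blocks in $u+B$.

We specify $k$ by the cyclic word $(\kappa_t)$ for which
$\langle k\rangle_t\equiv0.\kappa_t\kappa_{t+1}\cdots$. First fill each block in
one of three ways: with zeros (an \emph{empty} block), with ones (a \emph{full}
block), or with consecutive binary digits of a nonzero $x\in\Q/\Z$ of odd order.
These $x$ will come from a finite set depending only on the $e_i$. Then,
independently, flip each $1$ with probability $\eta$, and flip each $0$ of an
empty block with probability $\eta^2$. We let $n\to\infty$, then $\eta\to0$, and
then $\varepsilon\to0$. All densities below are taken in this limit.

Let $\delta(x)$ be the density of ones in the expansion of $x$. It is also the
mean of the fractional parts of $2^tx$, and
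\begin{equation}\label{pm}
\delta(x)+\delta(-x)=1.
\end{equation}
The \emph{input density} of a block, that is, its density of ones, is $0$, $1$ or
$\delta(x)$. Its \emph{output density} is the mean of
$\mathbb E\langle ek\rangle_t$ over the block.

By (\ref{cl}), $\langle ek\rangle_t\equiv\sum_ie_i\langle k\rangle_{t+a_i}\pmod1$.
For all but a fraction $2\varepsilon+o(1)$ of the $t$ in block $u$, each $t+a_i$
lies in block $u+b_i$, at a distance from its ends that tends to infinity. For
these $t$, up to an error tending to zero with $1/n$,
$$\langle ek\rangle_t\equiv2^ty+\sum_{i=1}^h\sum_{j\in J_i}\pm e_i2^{-j-1}\pmod1.$$
Here $y\in\Q/\Z$ has odd order and is determined by the unflipped contents of the
$h$ feeding blocks. The set $J_i$ consists of the $j\geq0$ for which the digit
at $t+a_i+j$ of block $u+b_i$ was flipped. The sign is $+$ if that block is empty
and $-$ otherwise.

The sets $J_i$ are independent, since the feeding blocks are distinct. As
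$\eta\to0$, the least $j$ in the double sum and its distance to the next $j$,
counted with multiplicity, tend to infinity in probability. If some feeding
block is nonempty, the least $j$ comes from a nonempty block with probability
tending to $1$. Thus, with probability tending to $1$, the double sum is a small
nonzero number having the sign of its first term. Let $\theta$ be the proportion
of negative $e_i$. We obtain the following output densities.
\begin{itemize}
\item[(a)] If $y\neq0$, the density is $\delta(y)$.
\item[(b)] If $y=0$, $\theta=0$ and some feeding block is nonempty, it is $1$.
\item[(c)] If all feeding blocks are empty, it is $\theta$. If each is empty or
full and at least one is full, it is the proportion of positive $e_i$ among
those $i$ for which block $u+b_i$ is full.
\end{itemize}
Only finitely many local configurations occur, so these limits are uniform.
Define the \emph{gain} of a filling as the sum of the output densities minus
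twice the sum of the input densities. By (\ref{word}), if a gain of at least
$\gamma r$ can always be achieved, then $\liminf\Phi/n\geq\gamma$.

\emph{Case 1: $\theta>1/5$.} Leave all blocks empty. By (c), $\gamma=\theta$.

\emph{Case 2: $\theta\leq1/5$ and $h\geq5$.} Make each block full with
probability $1/10$, independently, and empty otherwise. Put
$A=1-(9/10)^h\geq0.409$. By (c) and symmetry, the expected gain per block is
$$A(1-\theta)+(1-A)\theta-1/5\geq0.209.$$

In the remaining cases $h\leq4$ and $\theta=0$, so $w(e)=\sum_iw(e_i)$ for large $n$.

\emph{Case 3: $h=4$.} Start with a maximal $B$-packing $I_1$, so that
$|I_1|\geq r/13$. As long as possible, add a translate of $B$ that covers three
new points, and let $I_2$ index the added translates. In the end
$U=4|I_1|+3|I_2|$ points are covered. Every translate of $B$ contains at least two
of them, so $U\geq r/2$. Make the blocks in $I_1\cup I_2$ full and the others
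empty. By (b), the gain is
$$U-2|I_1|-2|I_2|=\frac{U+2|I_1|}3\geq\frac{17r}{78}>\frac r5.$$

\emph{Case 4: $h=3$.} Since $w(e)\geq4$, some odd prime $p$ divides $e_1e_2e_3$.
Consider two blocks $u,u'$ such that $u+B$ and $u'+B$ have exactly one common
point, say $u-b_i=u'-b_j$ with $i\neq j$. Suppose that no other nonempty block
feeds these five blocks. Fill $u$ and $u'$ with the digits of $x$ and $x'$. With
suitable starting digits, the five values of $y$ are, up to powers of $2$,
$$e_ix+e_jx',\qquad e_lx\ \ (l\neq i),\qquad e_lx'\ \ (l\neq j).$$
We can choose nonzero $x,x'$ so that two of these vanish. If $p$ divides both
$e_i$ and $e_j$, take $x=x'=1/p$. Otherwise we may assume $p\nmid e_i$. Let $p^f$
be the exact power of $p$ dividing $e_j$, take $x'=p^{-f-1}$, and let $x$ be the
element of order $p$ with $e_ix+e_jx'=0$. Then $e_lx=0$ for some $l\neq i$.

Average over $(x,x')$ and $(-x,-x')$. By (a), (b) and (\ref{pm}), one of these
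two choices contributes at least $2+3/2-2=3/2$ to the gain. A single full block
contributes $1$ if no other nonempty block feeds the same blocks.

Call $u$ and $u'$ adjacent if their translates of $B$ meet. Each $u$ has at most
six neighbours. Let $I$ be a $B$-packing of the largest size $\lambda\geq r/7$,
and let $L$ be the set of $u$ with $|(u+B)\cap(I+B)|=1$. These intersection
sizes are all positive, they equal $3$ on $I$, and their sum over $\Z_r$ is
$9\lambda$. Hence $|L|\geq2r-8\lambda$.

Each $u\in L$ has exactly one neighbour in $I$, which we call its partner, and
so it has at most five neighbours in $L$. Thus $L$ contains a packing $I'$ with
$|I'|\geq|L|/6$. Distinct elements of $I'$ have distinct partners, for otherwise
exchanging a common partner for two elements of $I'$ would enlarge $I$. Fill each
element of $I'$ and its partner as above, make the other blocks of $I$ full, and
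leave the rest empty. The gain is at least
$$\lambda+\frac{|I'|}2\geq\lambda+\frac{2r-8\lambda}{12}
=\frac r6+\frac\lambda3\geq\frac{3r}{14}>\frac r5.$$

\emph{Case 5: $h=2$.} Some odd prime $p$ divides $e_1e_2$. Take a $B$-packing
with at least $r/3$ elements, fill its blocks with the digits of $x=\pm1/p$, and
leave the rest empty. One of $e_1x,e_2x$ vanishes. By (a), (b) and (\ref{pm}),
for a suitable sign each filled block contributes at least $1+1/2-1=1/2$. The
gain is at least $r/6$.
\end{proof}

\section{Classification of the Decimations $d$}

\begin{theorem}\label{thm1}
Let $n\geq3$ and $\gcd(d,2^n-1)=1$.

(1) We have $C_d(\tau)\equiv-1\pmod{2^n}$ for all $\tau$ if and only if $d$
satisfies (\ref{d0}) for some $l,i\geq0$.

(2) The function $C_d(\tau)$ takes at most two values if and only if $d$ is a
power of $2$ modulo $2^n-1$.
\end{theorem}

\begin{proof}
(1) By Propositions \ref{pX} and \ref{pval}, the congruence holds for all $\tau$
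if and only if $\Phi\leq0$. If $w(e)\leq2$, then $w(ek)\leq2w(k)$ for all $k$, so
$\Phi\leq0$. If $w(e)\geq3$, then $\varphi(1)\geq1$.

(2) If $w(e)=1$, then $X(b)=\psi(b)$, which takes two values. There are at least
three values when $w(e)=2$, by Lemma \ref{known}, and when $w(e)\geq3$, by
Proposition \ref{pnonzero}.
\end{proof}

\begin{theorem}\label{thm2}
There is an absolute constant $n_0$ such that the following holds for all
$n\geq n_0$ and all $d$ with $\gcd(d,2^n-1)=1$. The cross correlation
$C_d(\tau)$ takes exactly three values if and only if $n$ is odd and
$$d(2^l+1)\equiv2^i\pmod{2^n-1}$$
for some $l,i\geq0$ with $\gcd(l,n)=1$.
\end{theorem}

\begin{proof}
The case $w(e)\leq2$ follows from Lemma \ref{known} and Theorem \ref{thm1}. Note
here that $\gcd(l,n)=1$ forces $n$ to be odd, since otherwise $3$ would divide
both $2^l+1$ and $2^n-1$. Suppose that there is a sequence of three-valued
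examples with $w(e)\geq3$ and $n\to\infty$. Then $\Phi\to\infty$, and Proposition
\ref{pupper} gives
\begin{equation}\label{fifth}
\limsup\Phi/n\leq1/5.
\end{equation}

First suppose that $w(e)=3$. Let $\lambda\geq n/7$ be the largest size of an
$E$-packing, so that $\lambda\leq\Phi$ by (\ref{pack}). Let $S\subset\Z_n$. If
$u-E$ meets $u'-E$ for distinct $u,u'\in S$, then deleting $u$ does not decrease
$|S-E|-2|S|$. Repeating this until $S$ is a packing shows that
$|S-E|-2|S|\leq\lambda\leq\Phi$ for every $S$. Proposition \ref{pcarry} with
$|P|=\lambda-1$ gives $\mu\leq1-\lambda$. By Proposition \ref{pupper},
$$8n/7-2\leq6\Phi+2|\mu|\leq n+O(1),$$
which is false for large $n$. So we may assume that $w(e)\geq4$.

By (\ref{fifth}) and Proposition \ref{pruns}, $R(e)$ is bounded. Each run is a
difference of two powers of $2$, so $e$ is congruent to a signed sum of a
bounded number of powers of $2$. Pass to a subsequence on which the number of
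terms and their signs are constant, and on which each difference of two
exponents either is constant modulo $n$ or has cyclic distance from $0$ tending
to infinity. Collect the terms at constant distance, discard the groups with
sum zero, and absorb powers of $2$ into the exponents. This gives a
representation (\ref{cl}) with $h\geq1$. By (\ref{fifth}) and Proposition
\ref{pclusters}(1), we have $h\leq2$ and all $e_i>0$.

Suppose that $h=1$. Multiplying $d$ by a power of $2$ does not change $X$, so we
may assume that $e=e_1$ is a fixed odd integer greater than $2$. For $b\neq0$,
$$qX(b)=\sum_{u,z\in F}\psi(bu^e+z^e+uz).$$
Lemma \ref{deligne} gives $|X(b)|\leq(e-1)^2$. This contradicts the bound
$|y_3|\geq2^{\Phi/2}$ of Proposition \ref{pprod}.

Suppose that $h=2$. Then $E$ lies in two intervals of a fixed length $D$, and
$\Phi\geq(1/6-o(1))n$ by Proposition \ref{pclusters}(2). Since $w(e)\leq2D$,
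there is an $E$-packing with $|P|=\lfloor n/(20D^2)\rfloor$. If $S$ is a union of
at most $|P|$ intervals, then for large $n$
$$|S-E|-2|S|\leq2D|P|\leq n/10<\Phi.$$
Also $(w(e)-2)|P|\leq2D|P|<\Phi$. Proposition \ref{pcarry} gives $\mu\leq-|P|$,
and therefore
$$6\Phi+2|\mu|\geq n+\frac n{10D^2}-o(n).$$
This contradicts Proposition \ref{pupper}, and the theorem is proved.
\end{proof}

\begin{remark}
For $n\geq n_0$, every three-valued cross correlation has the values $-1$,
$-1+2^n$ and $-1-2^{n+1}$, with the frequencies found in \cite{HKN}. If
$n\geq n_0$ is even, then every decimation other than a power of $2$ gives at
least four values.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm2} passes to subsequences and does not supply a
numerical value of $n_0$. The conjecture of \cite{HKN} is therefore left open
for finitely many $n$ beyond the range of the computer searches.
\end{remark}

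\begin{remark}
By Theorem \ref{thm1}, the conjecture of \cite{HZLJ} is equivalent to the
statement that, for $m\geq12$, a cross correlation with at most four values is
always congruent to $-1$ modulo $2^n$. By Theorem \ref{thm2}, a counterexample
with $n\geq n_0$ must have exactly four values. The exception $m=8$, $d=7$ noted
in \cite{HZLJ} has $e=13$ and $w(e)=3$, so Proposition \ref{pnonzero} cannot be
strengthened to five values for all $n$.
\end{remark}

\section{Conclusion}

For $m$-sequences of periods $2^{2n}-1$ and $2^n-1$, we have characterized the
decimations with $d(2^l+1)\equiv2^i\pmod{2^n-1}$ by the divisibility of their
correlation values. We have determined all two-valued decimations for every
$n\geq3$, and all three-valued decimations for every sufficiently large $n$. It
remains to remove the restriction on $n$ and to classify the four-valued cases.

\end{document}
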